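\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Recognizing graphs with a connected partition of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\Pi_2^p$-complete to decide whether a graph is arbitrarily partitionable, that is, whether it has a connected partition of every type. This holds even for chordal graphs of diameter two. The proof constructs graphs whose missing types are prescribed by a Boolean circuit. The construction shows, with no complexity assumption, that no polynomial-size list of types suffices to test all graphs of a given order. It also gives minimal arbitrarily partitionable graphs with $n$ vertices and $n^{2-o(1)}$ edges, which disproves the conjecture that such graphs have $O(n)$ edges.
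\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Suppose that a network is to be shared among several users, each of whom asks for a connected piece of a certain size. Dyer and Frieze \cite{DF} showed that it is NP-complete to decide whether a given list of requests can be met. A network designer, who does not know the requests in advance, would like to be able to meet all of them.

A \emph{connected partition of type $\lambda=(\lambda_1,\ldots,\lambda_\ell)$} of a graph splits its vertex set into connected sets with $\lambda_1,\ldots,\lambda_\ell$ vertices. An $n$-vertex graph is \emph{arbitrarily partitionable}, or \emph{AP}, if it has a connected partition of every type $\lambda\vdash n$. These graphs were introduced by Barth, Baudon, and Puech \cite{BBP} and by Hor\v{n}\'ak and Wo\'zniak \cite{HW}. They are also called \emph{fully decomposable} or \emph{arbitrarily vertex decomposable}.

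The same property arises in algebraic combinatorics, because Wolfgang \cite{Wolfgang} proved that every connected graph with an $e$-positive chromatic symmetric function is AP. This has motivated a search for missing types \cite{DSvW,Tom,Zheng}. Barth and Fournier \cite{BF} showed that AP trees have maximum degree at most four, and Tom \cite{Tom} showed that deleting a vertex from an AP graph leaves at most four components. In this paper we study the recognition problem, which goes back to the first papers on AP graphs.

\begin{problem}[see \cite{BF,BL,BKW}]\label{prob:complexity}
Determine the complexity of deciding whether a graph is AP.
\end{problem}

The definition places the problem in the class $\Pi_2^p$ at the second level of the polynomial hierarchy. There is a polynomial-time algorithm for spiders with three legs \cite{BBP}, and Broersma, Kratsch, and Woeginger found one for a class in which a single type is already hard to test.

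\begin{theorem}\cite{BKW}\label{thm:split}
It is NP-hard to decide whether a split graph has a connected partition of a given type, but one can decide in polynomial time whether a split graph is AP.
\end{theorem}

The closest hardness result is due to Bensmail \cite{Bfew}, who proved $\Pi_2^p$-completeness for a different problem, where one type is given and the universal quantifier ranges over partial assignments of vertices to parts. We know of no earlier proof that recognizing AP graphs is NP-hard or coNP-hard. Our main result solves Problem \ref{prob:complexity}.

\begin{theorem}\label{thm:main}
Deciding whether a graph is AP is $\Pi_2^p$-complete, even for chordal graphs of diameter two.
\end{theorem}

In particular, the problem is both NP-hard and coNP-hard, and it belongs to neither class unless $\mathrm{NP}=\mathrm{coNP}$. The algorithm of Theorem \ref{thm:split} does not extend from split graphs to chordal graphs unless $\mathrm P=\mathrm{NP}$.

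The usual approach to Problem \ref{prob:complexity} has been to reduce the number of types that need to be tested. A \emph{kernel} for a class of $n$-vertex graphs is a set $\mathcal K$ of partitions of $n$ such that a graph in the class is AP as soon as it has a connected partition of each type in $\mathcal K$. Kernels of polynomial size are known for several classes \cite{BBP,Bkernel,BL,BKW}, and it has been asked whether they exist for all graphs; see \cite{BF,Bkernel,BL}. We show unconditionally that they do not.

\begin{theorem}\label{thm:kernel}
There is an $\varepsilon>0$ such that, for infinitely many $n$, every kernel for the $n$-vertex chordal graphs has at least $2^{\varepsilon n^{1/18}}$ elements.
\end{theorem}

An AP graph is \emph{minimal} if none of its proper spanning subgraphs is AP. The following conjecture originates in work of Ravaux.

\begin{conjecture}\cite{BPW,Ravaux}\label{conj:sparse}
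There is a constant $M$ such that every minimal AP graph with $n$ vertices has at most $Mn$ edges.
\end{conjecture}

Baudon, Przyby{\l}o, and Wo\'zniak \cite{BPW} proved that such a constant must be at least $31/30$, and Bensmail \cite{Bminimal} studied the degrees and cliques of minimal AP graphs. We show that these graphs can have nearly quadratically many edges, so Conjecture \ref{conj:sparse} is false.

\begin{theorem}\label{thm:dense}
There is an $\varepsilon>0$ such that, for infinitely many $n$, some minimal AP graph has $n$ vertices and at least $\varepsilon n^2/(\log n)^{16}$ edges.
\end{theorem}

Our starting point is the method of Tom \cite[Section 3]{Tom}. Given a graph, he chooses parts that are too large to fit in its small pieces and that lie in a short interval. The partial sums of every rearrangement are then confined to short intervals, and this rules out a connected partition. In the other direction, he finds connected partitions by rearranging the parts until the partial sums fall in a favorable place. We use both halves of this idea, but we choose the interval first. We then build a graph in which the only possible obstructions come from that interval.

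\section{Background}\label{section:background}

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A set of vertices is \emph{connected} if it induces a connected subgraph. A graph is \emph{chordal} if it has no induced cycle of length at least four. The graph $K_k\vee F$ is obtained from $F$ by adding $k$ new vertices, called \emph{hubs}, each adjacent to every other vertex.

We list the parts of a partition $\mu\vdash m$ in weakly decreasing order, and we set $\mu_i=0$ when $i$ exceeds the number of parts. We write $\nu\subseteq\mu$ if $\nu_i\leq\mu_i$ for all $i$. Equivalently, the parts of $\nu$ can be sent to distinct parts of $\mu$ that are at least as large. A graph $G$ is \emph{missing} the type $\lambda\vdash|G|$ if it has no connected partition of that type.

\begin{definition}
A \emph{packing of type $(\alpha_1,\ldots,\alpha_\ell)$} in a graph is a collection of disjoint connected sets of sizes $\alpha_1,\ldots,\alpha_\ell$. The sets need not cover the graph.
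\end{definition}

We can \emph{shrink} a connected set to any smaller positive size by repeatedly removing a leaf of a spanning tree. So decreasing the entries of a type preserves the existence of a packing.

\begin{example}
A path with $a$ vertices has a packing of type $(\alpha_1,\ldots,\alpha_\ell)$ exactly when $\alpha_1+\cdots+\alpha_\ell\leq a$. If the sets are placed consecutively from one end, then the unused vertices form a path.
\end{example}

Hubs are a standard tool in the study of AP graphs \cite{Bkernel,BDPR}. We use them through the following observation.

\begin{lemma}\label{lem:hubs}
Let $G=K_k\vee F$ and let $\lambda=(\lambda_1,\ldots,\lambda_\ell)\vdash|G|$. If $\ell\leq k$, or if $F$ has a packing of type $(\lambda_{k+1},\ldots,\lambda_\ell)$, then $G$ has a connected partition of type $\lambda$.
\end{lemma}

\begin{proof}
Put one hub in each of the first $\min(k,\ell)$ sets, and fill these sets to the required sizes with the vertices outside the packing. Any set that contains a hub is connected.
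\end{proof}

A \emph{circuit} $C$ is a sequence of \emph{nodes}. Each node is either an \emph{input} or a \emph{gate}, which applies one of the sixteen binary Boolean functions to two earlier nodes, possibly equal. One gate is the \emph{output}. We write $|C|$ for the number of nodes. The \emph{wiring} of $C$ is what remains when we forget which function each gate applies.

We regard nodes as Boolean variables. Following Tseitin \cite{Tseitin}, to a gate $v=f(u,u')$ we associate the four \emph{gate clauses}
\begin{equation*}
(u\neq a)\vee(u'\neq b)\vee(v=f(a,b)),\qquad a,b\in\{0,1\},
\end{equation*}
each of which has three occurrences of literals. An assignment satisfies all the gate clauses exactly when it is the evaluation of $C$ at some input. We reduce from the following problem.

\begin{theorem}\cite{Stockmeyer,Wrathall}\label{thm:qbf}
Given a Boolean formula $\psi(x,y)$, it is $\Pi_2^p$-complete to decide whether for every assignment $x$ there is an assignment $y$ that makes $\psi(x,y)$ true.
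\end{theorem}

\section{Proof of main result}\label{section:main}

The following notation is used for the rest of the paper.

\begin{notation}\label{notation}
Let $m$ be a positive integer and let $L$ be the least prime with $L\geq4m+2$. By Bertrand's postulate, $L=O(m)$. For $N\geq m$ and $\mu\vdash m$, let
\begin{equation*}
\lambda^\mu=(L-\mu_N,\ldots,L-\mu_2,L-\mu_1)\vdash NL-m.
\end{equation*}
All parts of $\lambda^\mu$ lie in the interval $\{L-m,\ldots,L\}$. Define $z^\mu\in\{0,1\}^{m\times m}$ by setting $z^\mu_{ij}=1$ exactly when $\mu_i=j$. An \emph{$m$-circuit} is a circuit $C(z,y)$ with inputs $z_{ij}$ for $1\leq i,j\leq m$, and a possibly empty list $y$ of further inputs. It \emph{accepts} $\mu$ if $C(z^\mu,y)=1$ for some $y$, and otherwise it \emph{rejects} $\mu$. All implied constants are absolute.
\end{notation}

We will prove the following more precise form of our main result.

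\begin{theorem}\label{thm:main2}
Given an $m$-circuit $C$, we can construct in polynomial time an integer $N\geq m$ and a chordal graph $G$ of diameter two with $n=NL-m$ vertices, so that the following hold.
\begin{enumerate}
\item The missing types of $G$ are exactly the $\lambda^\mu$ for which $C$ rejects $\mu\vdash m$.
\item We have $n=O(m^4|C|+m^9)$.
\item The integer $N$ depends only on $m$ and the wiring of $C$.
\end{enumerate}
\end{theorem}

The proof has two steps. First, we surround a graph $H$ with paths and hubs so that only the types $\lambda^\mu$ can be missing, and so that each of these becomes a packing problem in $H$ (Proposition \ref{prop:frame}). This step rests on an estimate for remainders (Lemma \ref{lem:waste}) and a dichotomy for partial sums (Lemma \ref{lem:partsums}). Second, we choose $H$ so that its packings simulate a Boolean formula (Lemma \ref{lem:gadget}). We then deduce Theorems \ref{thm:main}, \ref{thm:kernel}, and \ref{thm:dense}.

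\begin{remark}
Every set of partitions of $m$ is the set rejected by some $m$-circuit. So Theorem \ref{thm:main2} shows that, under the correspondence $\mu\mapsto\lambda^\mu$, every set of partitions of $m$ is the set of missing types of some graph.
\end{remark}

We start with the paths. Let
\begin{equation*}
\rho=L-m-1,\qquad T=4(L-1),\qquad\kappa=4\rho,\qquad\beta=\binom T2.
\end{equation*}
For $t\geq0$, let $Q_t$ be the path with $tL+\rho$ vertices. We call $t$ its \emph{capacity}. The value of $\rho$ is chosen so that any $t$ parts of $\lambda^\mu$ fit in $Q_t$, while any $t+1$ parts have sum at least
\begin{equation}\label{eq:capacity}
(t+1)L-m=|Q_t|+1.
\end{equation}
A \emph{bundle} is the disjoint union of $Q_0,\ldots,Q_{T-1}$. Its total capacity is $\beta$ and its order is
\begin{equation*}
W=\beta L+T\rho=\beta L+\kappa(L-1)=O(L^3).
\end{equation*}
If we pack as many sets of size $s$ as possible into a bundle, then the number of unused vertices is
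\begin{equation*}
\omega(s)=\sum_{t=0}^{T-1}\big((tL+\rho)\bmod s\big).
\end{equation*}
The next lemma says that $L$ is the most wasteful size, relative to $s-1$.

\begin{lemma}\label{lem:waste}
We have $\omega(L)=\kappa(L-1)$, and $\omega(s)\leq(\kappa-1)(s-1)$ for every positive integer $s\neq L$.
\end{lemma}

\begin{proof}
We have $\omega(L)=T\rho=\kappa(L-1)$. Since $L-1\geq4m+1$, we also have
\begin{equation*}
\kappa-1=4(L-1)-(4m+1)\geq3(L-1)=\tfrac34T.
\end{equation*}
So it is enough to show that $\omega(s)\leq\frac34T(s-1)$ for $s\neq L$.

Suppose that $s\leq2L-1$. Then $s$ is coprime to $L$, so any $s$ consecutive values of $t$ give each remainder once. Since $s-1\leq T/2$, we get
\begin{equation*}
\omega(s)\leq\left\lceil\frac Ts\right\rceil\frac{s(s-1)}2\leq\frac{(T+s-1)(s-1)}2\leq\frac34T(s-1).
\end{equation*}

Suppose that $s\geq2L$. The first remainder is $\rho<L$. Each later remainder either exceeds the previous one by $L$ or is less than $L$. The sequence of remainders therefore splits into arithmetic progressions, each with first term at most $L-1\leq\frac12(s-1)$ and last term at most $s-1$. Each progression has average at most $\frac34(s-1)$, and the bound follows.
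\end{proof}

\begin{example}
For $m=1$ we have $L=7$ and $\kappa=20$, and a bundle consists of $24$ paths of orders $5,12,19,\ldots,166$. Here $\omega(7)=120=20\cdot6$, whereas $\omega(6)=60\leq19\cdot5$ and $\omega(14)=204\leq19\cdot13$.
\end{example}

We next show how partial sums single out the types $\lambda^\mu$.

\begin{lemma}\label{lem:partsums}
Let $\alpha_1,\ldots,\alpha_\ell\in\{1,\ldots,L-1\}$ have sum congruent to $-m$ modulo $L$. Then either $\sum_i(L-\alpha_i)=m$, or some of the $\alpha_i$ have a sum whose remainder modulo $L$ lies in the interval $I=\{1,\ldots,\rho\}$.
\end{lemma}

\begin{proof}
Let $\delta_i=L-\alpha_i$. The sum of the $\delta_i$ is nonnegative and congruent to $m$ modulo $L$. If it is not $m$, then it exceeds $m$. If some $\delta_i\geq m+1$, then $\alpha_i\in I$. Otherwise, the first partial sum $\delta_1+\cdots+\delta_j$ that exceeds $m$ is at most $2m\leq L-1$. Then $\alpha_1+\cdots+\alpha_j$ has remainder $L-(\delta_1+\cdots+\delta_j)\in I$.
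\end{proof}

\begin{example}
Let $m=2$, so that $L=11$ and $I=\{1,\ldots,8\}$. The first alternative holds for $(9)$ and for $(10,10)$, which correspond to the two partitions of $2$. The list $(9,9,9,9,9,9,10)$ also has sum congruent to $-2$, and its partial sum $18$ has remainder $7\in I$.
\end{example}

\begin{definition}\label{def:frame}
Let $r\geq m$ be an integer and let $H$ be a graph with $|H|\geq(r-1)L$. Form $H^+$ by adding to $H$ the least number of isolated vertices for which
\begin{equation*}
k_0=\frac{|H^+|-rL+2\rho+m}{L-1}
\end{equation*}
is an integer. The numerator is at least $L-m-2$, so $k_0\geq0$. Let
\begin{equation*}
A=\lceil W^2/L\rceil,\qquad g=|H^+|+2|Q_A|,\qquad k=g\kappa+k_0.
\end{equation*}
Let $F$ be the disjoint union of $H^+$, two copies of $Q_A$ called the \emph{long paths}, and $g$ bundles. We define $G(H,r)=K_k\vee F$.
\end{definition}

The long paths and the bundles have total capacity $c=2A+g\beta$. Counting the vertices of $F$ in two ways gives
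\begin{equation}\label{eq:F}
|F|=g(W+1)\qquad\text{and}\qquad|F|=k(L-1)+(c+r)L-m.
\end{equation}
So $G(H,r)$ has $n=NL-m$ vertices, where $N=k+c+r$. Note that $N$ depends only on $m$, $r$, and $|H|$. Since $g=|H|+O(L^6)$, we have
\begin{equation}\label{eq:size}
n=O(gW)=O(m^3|H|+m^9).
\end{equation}

\begin{proposition}\label{prop:frame}
Let $G=G(H,r)$, and let $N$ and $n$ be as above.
\begin{enumerate}
\item For $\mu\vdash m$, the graph $G$ has a connected partition of type $\lambda^\mu$ if and only if $H$ has a packing of type $(L-\mu_1,\ldots,L-\mu_r)$.
\item If $H$ has $r-1$ disjoint connected sets of size $L$, then $G$ has a connected partition of every type $\lambda\vdash n$ that is not of the form $\lambda^\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Part (1) of Proposition \ref{prop:frame}]
Suppose that $H$ has such a packing. Because $r\geq m$, the other $k+c$ parts of $\lambda^\mu$ all equal $L$. We place $c$ of them in the paths and apply Lemma \ref{lem:hubs}.

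Conversely, take a connected partition of type $\lambda^\mu$. At most $k$ of its $N$ sets contain a hub, and each other set lies in a component of $F$. By \eqref{eq:capacity}, at most $c$ sets lie in the long paths and bundles. No set is a single vertex, since $L-m>1$. So at least $r$ sets lie in $H$. Choose $r$ of them. The $i$th smallest has at least $L-\mu_i$ vertices, and shrinking gives the required packing.
\end{proof}

\begin{proof}[Proof of Part (2) of Proposition \ref{prop:frame}]
By Lemma \ref{lem:hubs}, we may assume that $\lambda$ has more than $k$ parts, and it suffices to pack the \emph{tail} $(\lambda_{k+1},\lambda_{k+2},\ldots)$ into $F$. Let $\sigma=\lambda_{k+1}$ and let $R$ be the sum of the tail. By \eqref{eq:F},
\begin{equation}\label{eq:tail}
0<R\leq n-k\sigma=|F|-k(\sigma-1)\leq g\big(W+1-\kappa(\sigma-1)\big).
\end{equation}
If $\sigma=1$, then the tail consists of at most $|F|$ ones and we are done. So let $\sigma\geq2$. Then \eqref{eq:tail} gives $\sigma\leq\kappa(\sigma-1)\leq W$.

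Call every size $s\in\{1,\ldots,\sigma\}$ \emph{cheap}, with the one exception that $L$ is not cheap when $\sigma=L$. Every cheap $s$ satisfies
\begin{equation}\label{eq:cheap}
W-\omega(s)\geq W+1-\kappa(\sigma-1)>0.
\end{equation}
Indeed, by Lemma \ref{lem:waste} we have $\omega(s)\leq(\kappa-1)(\sigma-1)$ if $s\neq L$, and $\omega(s)\leq\kappa(\sigma-2)$ if $s=L<\sigma$.

We repeat the following step for as long as possible. Choose an unused bundle and a cheap $s$ such that at least $(W-\omega(s))/s$ unplaced parts of the tail equal $s$, and fill the bundle with that many of these parts. If all $g$ bundles get filled, then the whole tail has been placed, by \eqref{eq:tail} and \eqref{eq:cheap}. Otherwise, the unplaced parts of each cheap size have sum less than $W$. The sum $X$ of all the unplaced cheap parts then satisfies
\begin{equation*}
X\leq\sigma W\leq W^2\leq|Q_A|.
\end{equation*}
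If $\sigma\neq L$, then every part of the tail is cheap, and we finish by using one long path.

Now let $\sigma=L$. Say that $j$ bundles were filled, so that the unused paths have total capacity $c'=c-j\beta$. Let $u$ be the number of parts of the tail equal to $L$. None of these has been placed. By \eqref{eq:cheap}, each filled bundle received parts of sum at least $\beta L+1$. Since $R\leq n-kL=(c+r)L-m$, we have
\begin{equation}\label{eq:left}
uL+X+m\leq(c'+r)L,
\end{equation}
and equality forces $j=0$ and $\lambda_1=\cdots=\lambda_k=L$.

We will divide the unplaced cheap parts between the two long paths, with sums $X_1$ and $X_2$. After this, the $i$th long path has room for
\begin{equation*}
\left\lfloor\frac{AL+\rho-X_i}L\right\rfloor=A-\left\lfloor\frac{X_i+m}L\right\rfloor
\end{equation*}
parts equal to $L$, and $H$ has room for $r-1$ more. It is therefore enough to find a division with
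\begin{equation}\label{eq:goal}
u+\left\lfloor\frac{X_1+m}L\right\rfloor+\left\lfloor\frac{X_2+m}L\right\rfloor\leq c'+r-1.
\end{equation}
If \eqref{eq:left} is strict, then we can take $X_1=0$ and $X_2=X$.

Suppose that equality holds in \eqref{eq:left}. Then no part of $\lambda$ exceeds $L$, the unplaced cheap parts $\alpha_i$ are all the parts of $\lambda$ below $L$, and $X\equiv-m\pmod L$. If $\sum_i(L-\alpha_i)=m$, then $\lambda$ has exactly $N$ parts and is of the form $\lambda^\mu$, which we have excluded. So by Lemma \ref{lem:partsums}, we can choose the division so that $X_1=aL+b$ for integers $a\geq0$ and $1\leq b\leq\rho$. Then
\begin{equation*}
\left\lfloor\frac{X_1+m}L\right\rfloor=a\quad\text{and}\quad\left\lfloor\frac{X_2+m}L\right\rfloor=\left\lfloor\frac{(c'+r-u)L-X_1}L\right\rfloor=c'+r-u-a-1.
\end{equation*}
This gives \eqref{eq:goal}.
\end{proof}

We turn to the choice of $H$. It is convenient to work with formulas in which a clause may be left unsatisfied at a price. Let $w=m+1$.

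\begin{definition}
A \emph{priced formula} is a bipartite graph $\Gamma$ between a set of \emph{clauses} and a set of \emph{ports}. Each clause has a \emph{price} in $\{1,\ldots,w\}$. Each port is labelled by a Boolean variable or its negation, and is called \emph{positive} or \emph{negative} accordingly. A \emph{solution} is a truth assignment together with a matching in $\Gamma$ that uses only ports with true labels. Its \emph{profile} is the partition formed by the prices of the unmatched clauses.
\end{definition}

A formula in conjunctive normal form, with a price on each clause, becomes a priced formula when we give each occurrence of a literal its own port, adjacent only to the clause in which it occurs. Ports of higher degree are needed only for Theorem \ref{thm:dense}.

The following gadget adapts the items of weights one and two that are familiar from hardness proofs in scheduling; see for example \cite{EKS}.

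\begin{definition}\label{def:gadget}
The graph $H(\Gamma)$ is made of disjoint stars of two kinds, with some additional edges between their centers. A \emph{token} is a star with $w$ vertices (a \emph{light} token) or $2w$ vertices (a \emph{heavy} token). An \emph{anchor of deficit $d$} is the center of a star with $L-d$ vertices. To join an anchor to a token means to join it to the center of that token.
\begin{itemize}
\item Each clause has a \emph{clause anchor}, whose deficit is its price.
\item Each port has a \emph{port anchor} of deficit $2w$, joined to three new tokens called \emph{left}, \emph{right}, and \emph{outer}. The right token of a positive port and the left token of a negative port are heavy. All other tokens are light.
\item For each edge of $\Gamma$, the anchor of its clause is joined to the outer token of its port.
\item The ports of each variable are arranged in a row, with the positive ones to the left of the negative ones. Between each two consecutive ports there is a \emph{link anchor} of deficit $w$, joined to the right token of the first and the left token of the second.
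\item Every two anchors are adjacent.
\end{itemize}
We write $r(\Gamma)$ for the number of anchors. See Figure \ref{fig:gadget}.
\end{definition}

\begin{figure}
\caption{\label{fig:gadget} The row of a variable with one positive and one negative port. Circles are anchors, marked with their deficits. Squares are tokens, marked with their orders. Edges between anchors are not shown.}
\vspace{5pt}
\begin{tikzpicture}[anc/.style={circle,draw,minimum size=9mm,inner sep=0pt},tok/.style={rectangle,draw,minimum size=8mm,inner sep=0pt}]
\node[tok] (a) at (0,0) {$w$};
\node[anc] (b) at (1.6,0) {$2w$};
\node[tok] (c) at (3.2,0) {$2w$};
\node[anc] (d) at (4.8,0) {$w$};
\node[tok] (e) at (6.4,0) {$2w$};
\node[anc] (f) at (8,0) {$2w$};
\node[tok] (g) at (9.6,0) {$w$};
\node[tok] (p) at (1.6,-1.4) {$w$};
\node[tok] (q) at (8,-1.4) {$w$};
\node (s) at (1.6,-2.7) {clause anchors};
\node (t) at (8,-2.7) {clause anchors};
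\node at (1.6,0.8) {$x$};
\node at (8,0.8) {$\neg x$};
\draw (a)--(b)--(c)--(d)--(e)--(f)--(g) (b)--(p) (f)--(q);
\draw[dashed] (p)--(s) (q)--(t);
\end{tikzpicture}
\end{figure}

These stars exist because $L>2w$. The graph $H(\Gamma)$ is chordal. Indeed, the leaves of the stars lie on no cycle, and once they are removed, what remains is a clique of anchors and an independent set of token centers. We have $|H(\Gamma)|=O(m|\Gamma|)$. For fixed $m$, both $r(\Gamma)$ and $|H(\Gamma)|$ are determined by the list of prices and the number of ports of each variable.

\begin{lemma}\label{lem:gadget}
Let $\Gamma$ be a priced formula with at least $m$ clauses, and let $H=H(\Gamma)$ and $r=r(\Gamma)$.
\begin{enumerate}
\item For $\mu\vdash m$, the graph $H$ has a packing of type $(L-\mu_1,\ldots,L-\mu_r)$ if and only if $\Gamma$ has a solution whose profile is contained in $\mu$.
\item If $\Gamma$ has a solution with at most one unmatched clause, then $H$ has $r-1$ disjoint connected sets of size $L$.
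\end{enumerate}
\end{lemma}

\begin{proof}
Given a solution with profile $\nu$, we distribute tokens to anchors as follows. In the row of a true variable, each port anchor and link anchor receives the token immediately to its right. In the row of a false variable, each receives the token immediately to its left. Thus the anchor of a port with a true label receives a heavy token. The anchor of a port with a false label receives a light token, and we give it its outer token too. Finally, the anchor of each matched clause receives the outer token of the port to which it is matched.

No token is given out twice. The star of an anchor together with its tokens is a connected set. This set has at least $L$ vertices, except that for an unmatched clause of price $d$ it has $L-d$ vertices. Shrinking these sets proves (2). If $\nu\subseteq\mu$, then it also gives the packing required in (1).

Conversely, let $S_1,\ldots,S_r$ be a packing with $|S_i|=L-\mu_i$. When the anchors are deleted from $H$, each remaining component has at most $2w<L-m$ vertices. So every $S_i$ contains an anchor. As there are $r$ anchors, each $S_i$ contains exactly one and each anchor is used. Say that the anchor of $S_i$ \emph{takes} a token if $S_i$ contains the center of that token. No token is taken twice. Because $S_i$ is connected and contains no other anchor, its anchor takes only tokens to which it is joined, and $S_i$ lies in the union of these tokens and the star of the anchor.

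Since $|S_i|=L-\mu_i>L-w$, we conclude the following.
\begin{itemize}
\item[(a)] A link anchor takes at least one token.
\item[(b)] A port anchor takes its heavy token or both of its light tokens. In particular, it takes its left or its right token.
\item[(c)] If the anchor of $S_i$ is a clause anchor that takes no token, then the price of its clause is at most $\mu_i$.
\end{itemize}
For each clause whose anchor takes a token, choose one such token and match the clause to the corresponding port. This gives a matching in $\Gamma$. By (c), the prices of the unmatched clauses form a partition contained in $\mu$.

It remains to find an assignment that makes all the matched ports true. If there is none, then some variable has a matched positive port $p$ and a matched negative port $q$, and $p$ is to the left of $q$. The anchor of $p$ does not take its outer token, so by (b) it takes its heavy token, which is on its right. By (a), (b), and induction along the row, every later anchor of the row finds the token on its left already taken, and so takes the token on its right. Thus the anchor of $q$ takes neither its heavy left token nor its outer token. This contradicts (b).
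\end{proof}

We can now combine the two steps.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Extend $C$ to a circuit $C'$ that outputs $1$ exactly when $C$ outputs $1$ and $z=z^\nu$ for some $\nu\vdash m$. For this we check that each row of $z$ has at most one $1$, and that the positions of these entries, taken to be $0$ in a zero row, are weakly decreasing with sum $m$. This needs $O(m^3)$ further gates, which we add in the same way for every $C$.

Let $\Gamma_C$ be the priced formula that comes from the following clauses:
\begin{itemize}
\item the gate clauses of $C'$, each of price $w$;
\item the clause $(o)$ of price $w$, where $o$ is the output of $C'$;
\item the clause $(\neg z_{ij})$ of price $j$, for all $1\leq i,j\leq m$.
\end{itemize}
Each input $(z,y)$ gives a \emph{natural solution}, in which we evaluate $C'$ and match every satisfied clause to one of its true ports. For the all-zero input, the only unmatched clause is $(o)$. For an input $(z^\mu,y)$ with $C(z^\mu,y)=1$, the profile is $\mu$.

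In the other direction, we claim the following.
\begin{itemize}
\item[$(*)$] If a solution of $\Gamma_C$ has profile contained in $\mu\vdash m$, then its assignment is the evaluation of $C'$ at an input $(z^\mu,y)$ with $C(z^\mu,y)=1$.
\end{itemize}
Indeed, since $w>m$, every clause of price $w$ is matched and hence satisfied. So the assignment is the evaluation of $C'$ at an input $(z^\nu,y)$ with $\nu\vdash m$ and $C(z^\nu,y)=1$. For each part $\nu_i$, the clause $(\neg z_{i\nu_i})$ of price $\nu_i$ is unmatched. Hence $\nu\subseteq\mu$, and $\nu=\mu$ because both are partitions of $m$. This proves $(*)$.

Let $H=H(\Gamma_C)$ and $r=r(\Gamma_C)\geq m$. By Lemma \ref{lem:gadget}, the graph $H$ has $r-1$ disjoint connected sets of size $L$, and it has a packing of type $(L-\mu_1,\ldots,L-\mu_r)$ exactly when $C$ accepts $\mu$. In particular $|H|\geq(r-1)L$, so we may take $G=G(H,r)$. Part (1) now follows from Proposition \ref{prop:frame}.

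We have $|H|=O(m|C|+m^4)$, so Part (2) follows from \eqref{eq:size}. The prices and the number of ports of each variable depend only on $m$ and the wiring of $C$. The same is then true of $r$, $|H|$, and $N$, which proves Part (3).

The graph $F$ is a disjoint union of chordal graphs, and a hub lies on no induced cycle of length at least four. So $G$ is chordal. It has a hub and is not complete, so its diameter is two. Every step of the construction takes time polynomial in $|C|\geq m^2$.
\end{proof}

For the applications, we read a binary string from a partition.

\begin{notation}\label{not:bits}
Given $t\geq1$, let $m=2+3+\cdots+(t+1)=O(t^2)$. For $\mu\vdash m$, define $x(\mu)\in\{0,1\}^t$ by setting $x_j(\mu)=1$ exactly when $j+1$ is a part of $\mu$. Every string in $\{0,1\}^t$ arises in this way, because we can take each required part once and complete the partition with ones. A circuit computes $x(\mu)$ from $z^\mu$ with $O(m^2)$ gates, by the formula $x_j=\bigvee_iz_{i,j+1}$.
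\end{notation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A type and a set partition of the vertices both have descriptions of polynomial length, and we can check in polynomial time whether the set partition is connected and has that type. So the problem is in $\Pi_2^p$.

Given a formula $\psi(x,y)$ with $x=(x_1,\ldots,x_t)$ and $t\geq1$, let $m$ be as in Notation \ref{not:bits}. Build an $m$-circuit $C$ with $C(z^\mu,y)=\psi(x(\mu),y)$. The graph given by Theorem \ref{thm:main2} is AP if and only if $C$ accepts every $\mu\vdash m$. Since $\mu\mapsto x(\mu)$ is surjective, this holds if and only if for every $x$ there is a $y$ that makes $\psi(x,y)$ true. Hardness follows from Theorem \ref{thm:qbf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $t$ and $m$ be as in Notation \ref{not:bits}. For $\mu\vdash m$, let $C_\mu$ be an $m$-circuit that outputs $1$ exactly when $z\neq z^\mu$. We can take a chain of $m^2-1$ gates that reads the entries of $z$ in a fixed order and records whether a disagreement has occurred. All the circuits $C_\mu$ then have the same wiring.

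By Theorem \ref{thm:main2}, we obtain chordal graphs $G_\mu$, all of the same order $n$, such that $\lambda^\mu$ is the only missing type of $G_\mu$. Every kernel for the $n$-vertex chordal graphs must therefore contain all the $\lambda^\mu$, and there are at least $2^t$ of these. Since $n\geq m\geq t$ and $n=O(m^9)=O(t^{18})$, the theorem follows by letting $t$ grow.
\end{proof}

We finish with minimal AP graphs. Here we arrange that no type is missing, but that each edge of a large complete bipartite subgraph is needed for some type.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\tau\geq1$, and use Notation \ref{not:bits} with $t=2\tau$. Write $x=(x',x'')$ with $x',x''\in\{0,1\}^\tau$. Let $C$ be an $m$-circuit with no inputs $y$ and with constant output $1$, which computes $x$ from $z$ and which has the following gates. For each $a\in\{0,1\}^\tau$, a gate $u_a$ is true exactly when $x'=a$. For each $b\in\{0,1\}^\tau$, a gate $v_b$ is true exactly when $x''=b$. Using one gate for each possible prefix of $x'$ and of $x''$, we can arrange that $|C|=O(2^\tau+m^2)$.

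Take the priced formula $\Gamma_C$ from the proof of Theorem \ref{thm:main2}, and form $\Gamma$ by adding
\begin{itemize}
\item a clause $D_a$ of price $w$, for each $a$;
\item a port $p_a$ labelled $\neg u_a$ and adjacent only to $D_a$, for each $a$;
\item a port $q_b$ labelled $v_b$ and adjacent to every $D_a$, for each $b$.
\end{itemize}
Every natural solution of $\Gamma_C$ extends to a solution of $\Gamma$ with the same profile. Namely, we match $D_{x'}$ to $q_{x''}$, and we match $D_a$ to $p_a$ for $a\neq x'$. So $\Gamma$ has a solution with just one unmatched clause, and it has a solution with profile $\mu$ for every $\mu\vdash m$. Let $r=r(\Gamma)$. By Lemma \ref{lem:gadget} and Proposition \ref{prop:frame}, the graph $G=G(H(\Gamma),r)$ is defined and is AP.

Fix $a,b\in\{0,1\}^\tau$, and choose $\mu\vdash m$ with $x(\mu)=(a,b)$. Consider a solution of $\Gamma$ with profile contained in $\mu$. It restricts to such a solution of $\Gamma_C$, so by $(*)$ its assignment is the evaluation at $z^\mu$. The clause $D_a$ has price $w$, so it must be matched, and its only neighbor with a true label is $q_b$. Therefore the priced formula $\Gamma'$, obtained from $\Gamma$ by deleting the edge $D_aq_b$, has no solution with profile contained in $\mu$.

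Let $e_{ab}$ be the edge of $G$ that joins the anchor of $D_a$ to the outer token of $q_b$. Then $H(\Gamma')=H(\Gamma)-e_{ab}$ and $G(H(\Gamma'),r)=G-e_{ab}$. By Part (1) of Lemma \ref{lem:gadget} and Part (1) of Proposition \ref{prop:frame}, the graph $G-e_{ab}$ is missing the type $\lambda^\mu$, and hence so are all of its spanning subgraphs.

Now take an AP spanning subgraph of $G$ with as few edges as possible. It is a minimal AP graph, and it contains all $4^\tau$ edges $e_{ab}$. We have $m=O(\tau^2)$ and $|\Gamma|=O(2^\tau+m^3)$, so by \eqref{eq:size} its order $n$ satisfies
\begin{equation*}
2^\tau\leq n=O(m^4|\Gamma|+m^9)=O(\tau^82^\tau).
\end{equation*}
Thus $n^2=O(4^\tau(\log n)^{16})$, and the theorem follows by letting $\tau$ grow.
\end{proof}

\end{document}
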